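\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{repeatmain}{Theorem~\ref{thm:main}}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\PP{{\mathbb P}}
\newcommand\one{{\mathbf 1}}

\numberwithin{equation}{section}

\title{A short proof of supersaturation for the butterfly poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four distinct sets form a butterfly if two of them are contained in both of
the other two. Let $\cF\subseteq 2^{[n]}$ have $E$ more sets than the two
largest levels of the Boolean lattice together, and let
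$f(n)=(\lceil n/2\rceil+1)\binom{\lceil n/2\rceil}{2}$. Patk\'os proved that
$\cF$ contains at least $(1-o(1))Ef(n)$ butterflies if $E\le 2^{o(n)}$, and at
least $Ef(n)$ if $E\le n/100$. We give a short proof of both statements that
relies only on the existence of a symmetric chain decomposition. It yields the
bound $Ef(n)$ for every $E$ and every $n\ge 7$, and so it also settles a
conjecture of Patk\'os.
\end{abstract}

\section{Introduction}

An extremal theorem tells us how large a structure must be in order to force
one copy of a given configuration. The corresponding \textit{supersaturation}
problem asks how many copies are forced beyond this threshold. The classical
example is due to Rademacher (see \cite{E2}): one edge more than
$\lfloor n^2/4\rfloor$ forces $\lfloor n/2\rfloor$ triangles in a graph on $n$
vertices.

In the Boolean lattice $2^{[n]}$, this question was first studied for chains.
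Write $\Sigma(n,j)$ for the sum of the $j$ largest binomial coefficients of
order $n$. By the theorems of Sperner \cite{S} and Erd\H os \cite{E1}, among
more than $\Sigma(n,j)$ subsets of $[n]$ there are $j+1$ that form a chain.
Kleitman \cite{Kl} found the least possible number of such chains for $j=1$.
Das, Gan and Sudakov \cite{DGS} and Dove, Griggs, Kang and Sereni \cite{DGKS}
did so for all $j$ in a range of family sizes, and Samotij \cite{Sa} solved the
problem completely. Results on several other posets can be found in
\cite{GNPV}.

This paper is about the butterfly. Throughout, $\subset$ denotes strict
inclusion and $k=\lceil n/2\rceil$, so that
$\Sigma(n,2)=\binom{n}{k-1}+\binom nk$. A \textit{butterfly} is a family of
four distinct sets that can be labelled $A,A',C,C'$ in such a way that
$A\cup A'\subseteq C\cap C'$. Further inclusions are allowed; in particular, a
4-chain is a butterfly. As in \cite{P}, butterflies are counted as unlabelled
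subfamilies.

\begin{theorem}[De Bonis, Katona, Swanepoel \cite{DKS}]
\label{thm:DKS}
For $n\ge 3$, the largest size of a family in $2^{[n]}$ with no butterfly is
$\Sigma(n,2)$.
\end{theorem}

The supersaturation problem for butterflies was introduced by Patk\'os
\cite{P}. Let
\[
f(n)=(k+1)\binom k2 ,
\]
and let $K(n,k+1)$ be the largest size of a family
$\cE\subseteq\binom{[n]}{k+1}$ in which any two sets share at most $k-1$
elements. Graham and Sloane \cite{GS} showed that
$K(n,k+1)\ge\frac1n\binom{n}{k+1}$. Add any family $\cE$ with this intersection
property to $\binom{[n]}{k-1}\cup\binom{[n]}{k}$. Every butterfly of the
resulting family has $|C\cap C'|\ge|A\cup A'|\ge k$, so it consists of a set
$G\in\cE$, a $k$-subset $M$ of $G$, and two $(k-1)$-subsets of $M$. Each
$G\in\cE$ gives $f(n)$ of these, and we arrive at the following construction.

\begin{prop}[Patk\'os \cite{P}]
\label{prop:constr}
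For every integer $0\le E\le K(n,k+1)$, some family of $\Sigma(n,2)+E$ subsets
of $[n]$ has exactly $Ef(n)$ butterflies.
\end{prop}

The main theorem of \cite{P} is a matching lower bound for small $E$.

\begin{theorem}[Patk\'os \cite{P}]
\label{thm:patkos}
Suppose that $\cF\subseteq 2^{[n]}$ has $\Sigma(n,2)+E$ members.

(a) If $\log E=o(n)$, then $\cF$ has at least $(1-o(1))Ef(n)$ butterflies.

(b) If $E\le n/100$, then $\cF$ has at least $Ef(n)$ butterflies.
\end{theorem}

The proof in \cite{P}, which is the only one we know of, derives stability
theorems for 2-Sperner and for butterfly-free families from shadow estimates.
It then treats the nearly extremal families with an isoperimetric inequality
for $k$-sets. We give a direct counting argument that needs none of these tools
and no restriction on $E$.

\begin{theorem}
\label{thm:main}
Let $n\ge 7$. Every family $\cF\subseteq 2^{[n]}$ with $\Sigma(n,2)+E$ members
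has at least $Ef(n)$ butterflies.
\end{theorem}

This contains both parts of Theorem~\ref{thm:patkos}, since (a) concerns large
$n$ and (b) has content only when $E\ge1$, which forces $n\ge100$. Together
with Proposition~\ref{prop:constr}, it also proves Conjecture~4.1 of \cite{P}.

\begin{corollary}
\label{cor:exact}
If $n\ge7$ and $0\le E\le K(n,k+1)$, then the minimum number of butterflies
among $\Sigma(n,2)+E$ subsets of $[n]$ is exactly $Ef(n)$.
\end{corollary}

Our proof combines two known ideas. Averaging over all permuted copies of a
symmetric chain decomposition is the method by which Dove, Griggs, Kang and
Sereni \cite{DGKS} count chains. Offsetting the chains on which a set $M$ lies
between two other members of $\cF$ against those on which $M$ is the only
member is how Griggs, Li and Lu \cite{GLL} derive Theorem~\ref{thm:DKS}; it
also underlies the LYM-type inequality for butterfly-free families in \cite{P}.
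Here we apply this offsetting to an arbitrary family, and show that what is
left over at $M$ is at most $1/f(n)$ times a count of butterflies around $M$.

In Section 2 we use a random chain decomposition to share out the excess $E$
among the members of $\cF$. In Section 3 we bound each share and deduce
Theorem~\ref{thm:main}. Section 4 gives one more case of equality.

\section{Random symmetric chain decompositions}

A chain in $2^{[n]}$ is \textit{symmetric} if, for some $i\le n/2$, it consists
of one set of each of the sizes $i,i+1,\dots,n-i$. The following classical
theorem is the only outside result used in the proof of
Theorem~\ref{thm:main}.

\begin{theorem}[de Bruijn, van Ebbenhorst Tengbergen, Kruyswijk \cite{BTK}]
The family $2^{[n]}$ can be partitioned into symmetric chains.
\end{theorem}

From now on $n\ge7$, and thus $k\ge4$. Fix any such partition and apply a
uniformly random permutation of $[n]$ to it. Let $\cC_X$ be the chain of the
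resulting partition that contains the set $X$, and put
$\rho(X)=\PP(\cC_X\ne\{X\})$. If $S\subset T$ and $d=|T\setminus S|$, then
\begin{equation}
\label{eq:pair}
\PP(\cC_S=\cC_T)\le
\min\left\{\frac{\rho(T)}{\binom{|T|}{d}},\ \frac{\rho(S)}{\binom{n-|S|}{d}}\right\}.
\end{equation}
Indeed, the $\binom{|T|}{d}$ subsets of $T$ of size $|S|$ are equally likely to
lie on $\cC_T$. These events are disjoint, and each implies $\cC_T\ne\{T\}$.
The second bound follows in the same way from the supersets of $S$ of size
$|T|$.

\begin{lemma}
\label{lem:prob}
Let $M\subseteq[n]$ have size $m\ge k$, and write $\rho=\rho(M)$.

(a) The chain $\cC_M$ continues above $M$ with probability
$\frac{n-m}{m+1}\le\frac{k}{k+1}$. Also, $\rho\ge\frac{k}{k+1}$.

(b) A given $(m-1)$-subset of $M$ lies on $\cC_M$ with probability at most
$\frac{\rho}{k}$, and a given $(m+1)$-superset of $M$ with probability at most
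$\frac1{k+1}$.

(c) If $m\le n-2$, then any other proper subset or proper superset of $M$ lies
on $\cC_M$ with probability at most $\frac{1}{2(k+1)}\le\frac{\rho}{2k}$.
\end{lemma}

\begin{proof}
(a) Since $m\ge n/2$, every symmetric chain that meets level $m+1$ also meets
level $m$. By symmetry, the probability in question is
$\binom{n}{m+1}/\binom nm=\frac{n-m}{m+1}$. If $m=n/2$, then $\rho$ equals this
probability, which is $\frac k{k+1}$. If $m>n/2$, then $\rho=1$.

(b) The first bound in \eqref{eq:pair} gives $\frac\rho m$ and $\frac1{m+1}$,
respectively.

(c) Denote the two sets, one of which is $M$, by $S\subset T$. Let
$d=|T\setminus S|\ge2$ and $r=\max\{|T|,n-|S|\}$. From $2r\ge n+d$ we get
$r\ge k+1$. From $2\le m\le n-2$ we get $r-d=\max\{|S|,n-|T|\}\ge2$. Hence
$\binom rd\ge\binom r2\ge\binom{k+1}{2}\ge2(k+1)$, and the claim follows from
\eqref{eq:pair} and (a).
\end{proof}

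Now fix a family $\cF\subseteq2^{[n]}$. For $M\in\cF$ let
\[
\cA_M=\{A\in\cF:A\subset M\},\qquad \cB_M=\{B\in\cF:B\supset M\},
\]
and let $p^-(M)$ and $p^+(M)$ be the probabilities that $\cC_M$ meets $\cA_M$
and $\cB_M$, respectively. We define the \textit{share} of $M$, which may be
negative, as
\[
x(M)=p^-(M)+p^+(M)-\rho(M).
\]

\begin{lemma}
\label{lem:share}
We have $\sum_{M\in\cF}x(M)\ge|\cF|-\Sigma(n,2)$.
\end{lemma}

\begin{proof}
The share $x(M)$ is the expectation of
\[
\xi(M)=\one[\cC_M\text{ meets }\cA_M]+\one[\cC_M\text{ meets }\cB_M]
-\one[\cC_M\ne\{M\}].
\]
Let $\cC$ be a chain of the partition, and let $t=|\cF\cap\cC|$. If
$|\cC|\ge2$ and $t\ge1$, then the sum of $\xi(M)$ over $M\in\cF\cap\cC$ is
$(t-1)+(t-1)-t=t-2$. Otherwise this sum is $0$. In either case it is at least
$t-\min\{2,|\cC|\}$. A symmetric chain $\cC$ has exactly $\min\{2,|\cC|\}$ sets
of size $k-1$ or $k$, so adding over all chains gives
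$\sum_{M\in\cF}\xi(M)\ge|\cF|-\Sigma(n,2)$. Now take expectations.
\end{proof}

\section{Proof of the main result}

As in \cite{P}, we only count butterflies that contain a 3-chain. A
\textit{butterfly with centre $M$} is a family of four distinct sets of the
form $\{A,A',M,B\}$ or $\{A,M,B,B'\}$, where $A,A'\in\cA_M$ and
$B,B'\in\cB_M$. Let $w(M)$ be the number of butterflies with centre $M$, where
each 4-chain is counted with weight $1/2$.

If a butterfly has two centres, then they are comparable, the smaller one has a
set below it, and the larger one has a set above it. So the butterfly is a
4-chain, and a 4-chain has exactly two centres. Therefore
\begin{equation}
\label{eq:count}
\cF\text{ has at least }\sum_{M\in\cF}w(M)\text{ butterflies.}
\end{equation}

It remains to compare $w(M)$ with $x(M)$. We begin with a numerical inequality.

\begin{prop}
\label{prop:ineq}
If $\alpha,\beta\in[1,k]$ are integer multiples of $1/2$, then
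\[
\alpha\beta(\alpha+\beta-2)\ge k(k-1)(\alpha+\beta-k).
\]
\end{prop}

\begin{proof}
Put $s=\alpha+\beta-k$. The case $s\le0$ is trivial. If $s\ge1$, multiply the
inequalities $\alpha\beta=ks+(k-\alpha)(k-\beta)\ge ks$ and
$\alpha+\beta-2\ge k-1$. If $s=1/2$, multiply
$\alpha\beta\ge\alpha+\beta-1\ge k-1$ and $\alpha+\beta-2=k-3/2\ge k/2$.
\end{proof}

\begin{lemma}
\label{lem:local}
Every $M\in\cF$ satisfies $w(M)\ge f(n)\,x(M)$.
\end{lemma}

\begin{proof}
We omit $M$ from the notation. Complementing all sets, both in $\cF$ and in the
chain partition, keeps the chains symmetric and preserves $w$ and $x$. So we
may assume $|M|\ge k$. If $\cA$ or $\cB$ is empty, then $x\le0$ because
$p^-,p^+\le\rho$, and there is nothing to prove. Suppose that both are
non-empty; in particular, $|M|\le n-1$.

\medskip
\textsc{Case I.} $|M|\le n-2$.
\smallskip

Let $u(X)=1$ if $X$ is a maximal member of $\cA$ or a minimal member of $\cB$,
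and let $u(X)=1/2$ for every other $X\in\cA\cup\cB$. Put
\[
a=\sum_{A\in\cA}u(A),\qquad b=\sum_{B\in\cB}u(B),\qquad
\alpha=\min\{a,k\},\qquad\beta=\min\{b,k\}.
\]
All four numbers are multiples of $1/2$ and are at least $1$.

A butterfly $\{A,A',M,B\}$ contributes at least $u(A)u(A')$ to $w$, because if
it is a 4-chain, then one of $A,A'$ is not maximal in $\cA$. The sum of
$u(A)u(A')$ over the unordered pairs of $\cA$ is
$\frac12\big(a^2-\sum_{A}u(A)^2\big)\ge\frac12a(a-1)$, and there are
$|\cB|\ge b$ choices for $B$. Treating the butterflies $\{A,M,B,B'\}$ in the
same way, we obtain
\begin{equation}
\label{eq:w}
w\ge b\,\frac{a(a-1)}2+a\,\frac{b(b-1)}2=\frac{ab(a+b-2)}{2}
\ge\frac{\alpha\beta(\alpha+\beta-2)}{2}.
\end{equation}

Every member of $\cA\cup\cB$ of size $|M|\pm1$ has $u=1$. By
Lemma~\ref{lem:prob} (b) and (c), each $A\in\cA$ therefore lies on $\cC_M$ with
probability at most $\rho\,u(A)/k$, and each $B\in\cB$ with probability at most
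$u(B)/(k+1)$. We also know that $p^-\le\rho$, and that $p^+\le\frac k{k+1}$ by
Lemma~\ref{lem:prob} (a). With the union bound this gives $p^-\le\rho\alpha/k$
and $p^+\le\beta/(k+1)$. As $\alpha\le k$ and $\rho\ge\frac k{k+1}$, it follows
that
\begin{equation}
\label{eq:x}
x\le\frac{\beta}{k+1}-\rho\,\frac{k-\alpha}{k}\le\frac{\alpha+\beta-k}{k+1}.
\end{equation}
By \eqref{eq:w}, Proposition~\ref{prop:ineq} and \eqref{eq:x}, we have
$w\ge\binom k2(\alpha+\beta-k)\ge f(n)\,x$.

\medskip
\textsc{Case II.} $|M|=n-1$.
\smallskip

Here $\cB=\{[n]\}$, $\rho=1$ and $p^+=1/n$, while \eqref{eq:pair} gives
$p^-\le|\cA|/(n-1)$. If $|\cA|\le n-2$, then $x<0$. Otherwise, using
$n-1\ge2k-2$ and $x\le\frac1n\le\frac1{k+1}$, we get
\[
w\ge\frac12\binom{n-1}{2}\ge\frac{(k-1)(2k-3)}{2}\ge\binom k2\ge f(n)\,x.
\qedhere
\]
\end{proof}

The main result, restated here, now follows by summation.

\begin{repeatmain}
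Let $n\ge 7$. Every family $\cF\subseteq 2^{[n]}$ with $\Sigma(n,2)+E$ members
has at least $Ef(n)$ butterflies.
\end{repeatmain}

\begin{proof}
By \eqref{eq:count}, Lemma~\ref{lem:local} and Lemma~\ref{lem:share}, the
number of butterflies in $\cF$ is at least
\[
\sum_{M\in\cF}w(M)\ge f(n)\sum_{M\in\cF}x(M)\ge Ef(n). \qedhere
\]
\end{proof}

\section{Concluding remarks}

Equality in Theorem~\ref{thm:main} can hold for a family that is far from
containing two full levels. Let $n=2k$ and
\[
\cF=\left\{A\in\binom{[n]}{k-1}:1\notin A\right\}\cup\binom{[n]}{k}\cup
\left\{B\in\binom{[n]}{k+1}:1\in B\right\}.
\]
Then $|\cF|=2\binom nk$, so $E=\frac1{k+1}\binom nk$. In any butterfly of
$\cF$, the sets $A\cup A'$ and $C\cap C'$ are the same $k$-set $M$. If
$1\notin M$, then $\{C,C'\}=\{M,M\cup\{1\}\}$, and $A,A'$ are any two
$(k-1)$-subsets of $M$. The case $1\in M$ is dual. Hence $\cF$ has exactly
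$\binom nk\binom k2=Ef(n)$ butterflies, although it contains only about half of
each of the levels $k-1$ and $k+1$.

Apart from this value of $E$, our results do not determine the minimum number
of butterflies when $E>K(n,k+1)$. It would be interesting to find it, at least
asymptotically, when $E$ is a constant multiple of $\binom nk$. In that range
the butterflies that contain no 3-chain, which we have ignored, should have to
be counted as well.

\end{document}
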